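\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ua}{U^{\sigma}_{\rm app}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dip}[2]{(\!(#1,#2)\!)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\title{The zero surface tension limit for vortex sheets:\\ failure for fixed data, validity for prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
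\begin{document}
\maketitle
{\bf Abstract:} A periodic vortex sheet between two ideal fluids of equal density is studied in the limit of vanishing surface tension. It is shown that, if the initial datum is kept fixed, the solutions need not converge smoothly to the solution of the Birkhoff--Rott equation, even when the latter is analytic, almost flat and global in time. On the other hand, every smooth Birkhoff--Rott solution with positive strength, of any size, is obtained as such a limit on every compact part of its interval of existence, once the initial vorticity is corrected by a term of the order of the surface tension.
\sloppy

\section{Introduction}

Two ideal incompressible fluids of unit density fill the plane, move irrotationally, and slide past each other along a periodic curve. Their state is described by a \emph{sheet}, i.e.\ a pair $U=(z,\psi)$ of smooth functions of $\alpha\in\R$ such that $z-\alpha$ and $\psi_\alpha$ are $2\pi$-periodic and $z$ embeds $\T=\R/2\pi\Z$ in $\mathbb C/2\pi\Z$. Here $z$ parametrizes the curve and the real function $\psi$ is the jump of the velocity potential, so that $\psi_\alpha\,d\alpha$ is the vorticity. The mean $W$ of the velocities on the two sides is given by
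\begin{equation}\label{W}
\overline{W}(\alpha)=\frac1{4\pi i}\,{\rm p.v.}\!\int_\T\cot\frac{z(\alpha)-z(\beta)}2\,\psi_\alpha(\beta)\,d\beta .
\end{equation}
If $\mathbf t$, $\mathbf n=i\mathbf t$ and $\kappa$ denote tangent, normal and curvature, and $\sigma\geq0$ is the surface tension, the Euler equations reduce to
\begin{equation}\label{sheet}
(z_t-W)\cdot\mathbf n=0,\qquad \psi_t-\frac{\psi_\alpha}{|z_\alpha|}\,(z_t-W)\cdot\mathbf t=\sigma\kappa .
\end{equation}
Solutions are understood to be $C^1$ in time with values in $C^\infty$. The system is invariant under time-dependent changes of parameter, and in a suitable parametrization it reads $z_t=W$, $\psi_t=\sigma\kappa$. For $\sigma=0$ it is the Birkhoff--Rott equation.

The Birkhoff--Rott equation is elliptic in space-time \cite{Leb}, \cite{Wu}. Its Cauchy problem is ill posed in Sobolev spaces \cite{CO} and locally solvable for analytic data \cite{SSBF}. Some analytic solutions become singular \cite{Moo}, \cite{CO}, and others are global \cite{DR}. For $\sigma>0$ the problem is locally well posed in Sobolev spaces \cite{Amb}, but the time of existence given by the theory shrinks with $\sigma$. Indeed, on the flat sheet $z=\psi=\alpha$ a wave of frequency $k>0$ has the growth rate
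\begin{equation}\label{rate}
\tfrac k2\sqrt{1-2\sigma k},
\end{equation}
whose largest real value is of order $1/\sigma$.

The question we address is whether the Birkhoff--Rott equation is the limit of \eqref{sheet} as $\sigma\to0$, for as long as its solution is smooth. The numerical and asymptotic studies \cite{HLS}, \cite{HFV} suggest so for particular data, for which a small surface tension becomes effective near the singular time. Rigorous results on the limit concern stable regimes. It was established for water waves in \cite{AM}, and for two fluids when one density vanishes fast enough together with $\sigma$ in \cite{Pus}, \cite{Lan}. The stability criterion of \cite{Lan} is violated for small $\sigma$ if the densities and the shear stay fixed, and we know of no published answer in that case. For a different regularization, by thin vortex layers, convergence is proved in \cite{BP}, \cite{CLS}, \cite{EFM} for analytic data and short times.

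We show that the answer is negative if the data are kept fixed (Theorem \ref{negative}). For every $T>0$ there are analytic data, as close to the flat sheet as we wish, whose Birkhoff--Rott solution stays analytic and almost flat for all $t\geq 0$, while along a sequence $\sigma\to0$ the solutions of \eqref{sheet} with the same data either break down or move a fixed distance away from it before time $T$. This behaviour is generic within a family of the global solutions of \cite{DR}. The distance is measured in a fixed Sobolev norm of high order; we do not decide what happens in weak topologies. An effect of the same kind was found for Hele--Shaw flows, by asymptotic and numerical methods, in \cite{STD}.

The answer becomes positive if the vorticity may be adjusted (Theorem \ref{positive}). Let $U^0=(z^0,\psi^0)$ be any smooth Birkhoff--Rott solution on $[0,T^*)$ with $\psi^0_\alpha>0$, and let $T<T^*$. Then for all small $\sigma$ there is an exact solution $U^\sigma=(z^\sigma,\psi^\sigma)$ of \eqref{sheet} on $[0,T]$ such that
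$$z^\sigma(0)=z^0(0),\qquad U^\sigma-U^0=O(\sigma)\quad\mbox{with all derivatives in }\alpha.$$
Neither the solution nor $T$ has to be small, and the curve may overturn.

The difficulty in the positive result is that, by \eqref{rate}, errors may be amplified by a factor $e^{CT/\sigma}$. We therefore invert the linearized operator by solving a two-point problem in time for the frequencies up to $\sigma^{-4}$, and a Cauchy problem for the remainder. The two-point problem is symmetric, owing to the Hamiltonian structure of the equations (see \cite{BB}). It may be resonant, but its small eigenvalues decrease with $\sigma$, so that for most $\sigma$ its inverse is bounded by a power of $1/\sigma$. This way of avoiding resonances comes from the theory of concentration for elliptic equations \cite{MM}. A Nash--Moser iteration with an approximate right inverse, as in \cite{Zeh}, gives an exact solution, and a rescaling of time recovers the missing values of $\sigma$.

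The negative result is proved in the last section. It rests on the fact that a wave of frequency comparable to $1/\sigma$ which decays in the absence of surface tension has a component which grows in its presence.

\section{Convergence for prepared data}

We write $\pa=\pa_\alpha$, $H$ for the Hilbert transform and $\Lambda=H\pa$. The Fourier multiplier with symbol $\langle j\rangle=\max\{|j|,1\}$ is denoted by $D$, and the projection on the frequencies $|j|\leq N$ by $P_N$. The real scalar product of $L^2(\T)$ is $\ip\cdot\cdot$, and $\|f\|_s=\|D^sf\|_{L^2}$. An integral operator in $\alpha$ with a smooth kernel is called smoothing. We always assume $\sigma\leq1$.

\subsection{The linearized equations}

Given a time-dependent sheet $U$, not necessarily a solution, we set
$$c=|z_\alpha|^{-1},\quad \vartheta=\arg z_\alpha,\quad g=c^2\psi_\alpha,\quad \Theta=z_\alpha\overline{(z_t-W)},\quad b=-c^2\re\Theta,$$
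so that $\kappa=c\vartheta_\alpha$, and we define $F=F^\sigma(U)$ by
$$F_1=-\im\Theta,\qquad F_2=\psi_t-g\re\Theta-\sigma\kappa,\qquad F_3=\pa\log|z_\alpha|.$$
System \eqref{sheet} is $F_1=F_2=0$, while $F_3=0$ selects a parameter proportional to arclength, as in \cite{HLS}, \cite{Amb}.

The quotient $\sin\frac{z(\alpha)-z(\beta)}2\big/\sin\frac{\alpha-\beta}2$ is smooth, symmetric and nowhere zero on $\T^2$. Let $\ell$ be its logarithm, of which only derivatives will be used. For $f$ with periodic derivative we put
\begin{align*}
Gf&=\frac{z_\alpha}{4\pi}\,{\rm p.v.}\!\int_\T\cot\frac{z(\alpha)-z(\beta)}2f_\alpha(\beta)\,d\beta\\
&=\frac12Hf_\alpha+\frac1{2\pi}\int_\T\ell_\alpha(\alpha,\beta) f_\alpha(\beta)\,d\beta .
\end{align*}
Then $z_\alpha\overline W=-iG\psi$. On periodic functions $G$ is the sum of $\frac12\Lambda$ and of the operator with kernel $-\ell_{\alpha\beta}/2\pi$. Thus $G=G_1+iG_2$, where $G_1$ and $G_2$ are real, symmetric and vanish on constants, and $G_1-\frac12\Lambda$ and $G_2$ are smoothing.

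For a pair $u=(\zeta,\chi)$ of real periodic functions we define
\begin{equation}\label{L}
L_Uu=\big(\zeta_t+B\zeta-G_1\chi,\ \chi_t-B^*\chi+A\zeta\big),
\end{equation}
where
\begin{gather*}
B\zeta=\pa(b\zeta)-G_2(g\zeta),\qquad A\zeta=-\sigma(c\pa)^2(c\zeta)-gG_1(g\zeta)+a\zeta,\\
a=2g(\vartheta_t+b\vartheta_\alpha)-\sigma c\kappa^2 .
\end{gather*}
The operator $A$ is symmetric. Every periodic variation of $U$ can be written in a unique way as
$$\mathcal J_U(\zeta,\chi,p)=\big((p+ic^2\zeta)z_\alpha,\ \chi+p\psi_\alpha\big)$$
with $\zeta,\chi,p$ real.

\begin{lem}\label{lin}
The derivative of $F$ at $U$ in the direction $\mathcal J_U(\zeta,\chi,p)$ is
\begin{align*}
(\dot F_1,\dot F_2)&=L_Uu+\big(\pa(pF_1),\ p\,\pa F_2-g\,\pa(c^2\zeta F_1)\big),\\
\dot F_3&=\pa^2p-\pa(c\kappa\zeta)+\pa(pF_3).
\end{align*}
\end{lem}
\begin{proof}
The variation $\mathcal J_U(0,0,p)$ is an infinitesimal change of parameter. Under it $F_1$ transforms as a density, $F_2$ as a function, and $\log|z_\alpha|$ varies by $p_\alpha+pF_3$. This gives the terms with $p$, and we may suppose $p=0$.

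Since $z_\alpha(\beta)\cot\frac{z(\alpha)-z(\beta)}2=\cot\frac{\alpha-\beta}2-2\ell_\beta$, for periodic $f$ we have
$$Gf=\frac1{4\pi}\,\pa\ {\rm p.v.}\!\int_\T\cot\frac{z(\alpha)-z(\beta)}2\,(fz_\alpha)(\beta)\,d\beta .$$
Moreover $\dot\ell=\frac12(\dot z(\alpha)-\dot z(\beta))\cot\frac{z(\alpha)-z(\beta)}2$. Hence the variation of $z_\alpha\overline W=-iG\psi$ is $\pa(\dot z\overline W)-iG(\chi-\psi_\alpha\dot z/z_\alpha)$. With $\dot z=ic^2\zeta z_\alpha$ we obtain
\begin{align*}
\dot\Theta&=\pa\big(\dot z\,\overline{(z_t-W)}\big)+z_\alpha\overline{\dot z_t}-\dot z\,\overline{z_{\alpha t}}+iG(\chi-ig\zeta)\\
&=\pa(c^2\zeta F_1-ib\zeta)-i\zeta_t-2\vartheta_t\zeta+iG\chi+G(g\zeta).
\end{align*}
The imaginary part gives $\dot F_1$. The normal displacement is $c\zeta$, so $\log|z_\alpha|$ varies by $-c\kappa\zeta$, which gives $\dot F_3$, and
$$\dot\kappa=(c\pa)^2(c\zeta)+\kappa^2c\zeta,\qquad \dot g=c^2\chi_\alpha+2gc\kappa\zeta .$$
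It remains to insert these expressions in $\dot F_2=\chi_t+c^{-2}b\,\dot g-g\re\dot\Theta-\sigma\dot\kappa$.
\end{proof}

In this section we mostly use the operator $\hat L_U$ obtained from $L_U$ by replacing $(c\pa)^2(c\zeta)$ with $c_0^3\pa^2\zeta$, where $c_0(t)$ is the mean of $c$. As $c_\alpha=-cF_3$, the difference between the two operators is controlled by $F_3$.

We set $Z_s=C([0,T];H^s)$, $X_s=C^1([0,T];H^s)$ and $Y_s=Z_s\times Z_s\times X_s$. Each norm is the maximum of the relevant suprema in time, and the index $\infty$ denotes the intersection over all $s$.

\begin{lem}\label{tame}
There is an integer $r_0$ with the following property. Let $U_*$ vary in a compact family of smooth time-dependent sheets, and let $U=U_*+V$ with $\|V\|_{X_{r_0}}$ small. For every integer $s\geq0$, the norm of $F(U)$ in $Y_s$ and the $C^s$ norms in space of
$$a,\ b,\ c,\ g,\ \kappa,\ c_t,\ g_t,\ \kappa_t,\ \ell_{\alpha\beta}$$
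are at most $C_s(1+\|V\|_{X_{s+r_0}})$. As functions of $V\in X_{s+r_0}$, these quantities have bounded first and second differentials on bounded sets. The bounds are uniform in $t$ and $\sigma$.
\end{lem}
\begin{proof}
Away from the diagonal, $e^\ell$ is a smooth function of $\alpha,\beta,z(\alpha),z(\beta)$. Near the diagonal it is a smooth function of $\alpha-\beta$ and of $\int_0^1z_\alpha(\beta+x(\alpha-\beta))\,dx$. It is bounded away from zero. Hence all the quantities are obtained from $U$ and $U_t$ by finitely many derivatives, products, compositions with smooth functions, integrations and Hilbert transforms. The tame estimates for these operations (see \cite{Ham}) give the statement.
\end{proof}

\subsection{An approximate solution}

We fix $0<T<T'$ and a $C^\infty$ solution $U^0$ of \eqref{sheet} on $[0,T']$ with $\sigma=0$ and $\psi^0_\alpha>0$, parametrized so that $F_3=0$. Constants in the rest of the section may depend on these objects. The first lemma uses the logarithmic convexity method of \cite{AN}.

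\begin{lem}\label{uc}
If $u$ is smooth, $L_{U^0}u=0$ on $[0,T']$ and $u(T')=0$, then $u=0$.
\end{lem}
\begin{proof}
The pair $v=(g\zeta,\chi)$ satisfies $v_t+Kv=Sv+O(\|v\|_0)$ in $L^2$, where $K=b\pa+\frac12b_\alpha$ is skew-symmetric and $Sv=\frac12(g\Lambda v_2,\Lambda(gv_1))$ is symmetric. Since $g>0$, we have $\|v\|_1\leq C(\|Sv\|_0+\|v\|_0)$. On an interval where $v\neq0$, set $e=v/\|v\|_0$, $\nu=\ip{Se}e$ and $d=\|Se-\nu e\|_0$. Then $(\log\|v\|_0)'=\nu+O(1)$ and
$$\nu'=2d^2+\ip{(S_t+[K,S])e}e+O(d).$$
The middle term is $O(\|e\|_1)=O(1+|\nu|+d)$, so that $\nu'\geq-C(1+|\nu|)$. Starting from a time at which $v\neq0$, the function $\nu$ thus stays bounded from below, and $\|v\|_0$ cannot reach zero.
\end{proof}

Let $\mathcal D$ be the space of smooth pairs $u$ on $[0,T']\times\T$ with $\zeta(0)=\zeta(T')=0$. We denote by $\dip\cdot\cdot$ the scalar product of $L^2([0,T']\times\T)$ and by $[\,\cdot\,]_s$ the norm of $L^2(0,T';H^s)$, and we put $J(f_1,f_2)=(-f_2,f_1)$. For $u,\tilde u\in\mathcal D$ an integration by parts gives
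\begin{equation}\label{form}
\dip{JL_Uu}{\tilde u}=\int_0^{T'}\!\!\Big(\ip\chi{\tilde\zeta_t+B\tilde\zeta}+\ip{\zeta_t+B\zeta}{\tilde\chi}-\ip{G_1\chi}{\tilde\chi}-\ip{A\zeta}{\tilde\zeta}\Big)dt .
\end{equation}
Hence $JL_U$ is symmetric on $\mathcal D$, and so is $J\hat L_U$. For $\tilde u=u^*:=(-\zeta,\chi)$ the first two terms cancel. If $g$ is bounded below by a positive constant, we deduce
\begin{equation}\label{virial}
[u]_{1/2}^2\leq C\big(|\dip{J\hat L_Uu}{u^*}|+[u]_0^2+\sigma[\zeta_\alpha]_0^2\big).
\end{equation}

\begin{lem}\label{onto}
There is a smooth function $\varpi(t)$, vanishing on $[0,T]$, such that $\lcal_0=JL_{U^0}+\varpi$ maps $\mathcal D$ onto the space of all smooth pairs.
\end{lem}
\begin{proof}
Fix a smooth $\varpi_1$ which vanishes on $[0,T]$ and is positive on $(T,T']$, and let $\lcal=JL_{U^0}+\ve\varpi_1$ with $0\leq\ve\leq1$. We apply \eqref{virial}, with $\sigma=0$, to $D^su$. Since $[D^s,\lcal]$ has order $s$ in $\alpha$, we obtain after an interpolation
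\begin{equation}\label{ell}
[u]_{s+1/2}\leq C_s\big([P_M\lcal u]_s+[u]_0\big)\qquad\mbox{if }u=P_Mu\in\mathcal D,
\end{equation}
uniformly in $\ve$ and in $M\leq\infty$. The time derivatives of $u$ are then estimated from the equation. So a sequence of such pairs is precompact in $C^\infty$ if it is bounded in $L^2$ and $P_M\lcal u$ is bounded in $C^\infty$.

We claim that $\lcal$ is injective on $\mathcal D$ for some $\ve>0$. If not, take $\ve_n\downarrow0$ and elements $u_n$ of the kernels with $[u_n]_0=1$. A subsequence converges to some $u\in\mathcal D\setminus\{0\}$ with $L_{U^0}u=0$. By symmetry $\dip{\varpi_1u_n}u=0$, whence $\dip{\varpi_1u}u=0$ and $u(T')=0$. This contradicts Lemma \ref{uc}. We fix such an $\ve$ and set $\varpi=\ve\varpi_1$.

Given a smooth $f$, the equation $P_M\lcal u_M=P_Mf$ for $u_M=P_Mu_M\in\mathcal D$ is a boundary value problem for an ordinary differential system, to which the Fredholm alternative applies. Suppose that along a sequence $M\to\infty$ it is not solvable, or that $[u_M]_0\to\infty$. Then there are $v_M=P_Mv_M\in\mathcal D$ with $[v_M]_0=1$ and $P_M\lcal v_M=o(1)P_Mf$, and a subsequence converges to a nonzero element of the kernel, which is impossible. Hence $u_M$ exists and is bounded for large $M$, and a subsequence converges to a solution.
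\end{proof}

\begin{lem}\label{app}
There are sheets $\Ua$, smooth in $(\sigma,t,\alpha)$ for small $\sigma\geq0$ and $t\in[0,T']$, which coincide with $U^0$ for $\sigma=0$, have the curve $z^0(0)$ at $t=0$, and satisfy $\|F^\sigma(\Ua)\|_{Y_s}=O(\sigma^n)$ for all $s$ and $n$.
\end{lem}
\begin{proof}
Suppose that periodic terms $V^1,\dots,V^{n-1}$ have been found, whose first components vanish at $t=0$, such that $F^\sigma(U^0+\sum_{j<n}\sigma^jV^j)=O(\sigma^n)$ on $[0,T]$. Let $f$ be the coefficient of $\sigma^n$ in the Taylor expansion of this expression on $[0,T']$. Its component $f_3$ has zero mean and vanishes at $t=0$. We solve
$$\lcal_0u=-J(f_1,f_2),\quad u\in\mathcal D,\qquad \pa^2p=\pa(c\kappa\zeta)-f_3,\quad\int_\T p=0,$$
and set $V^n=\mathcal J_{U^0}(\zeta,\chi,p)$. Both $\zeta$ and $p$ vanish at $t=0$. As $F^0(U^0)=0$, Lemma \ref{lin} shows that adding $\sigma^nV^n$ makes the error $O(\sigma^{n+1})$ on $[0,T]$. We take for $\Ua$ a Borel sum of $U^0+\sum\sigma^nV^n$.
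\end{proof}

\subsection{A right inverse with polynomial bounds}

Let $\lcal_\sigma=J\hat L_{\Ua}+\varpi$, and let $\lcal^M_\sigma=P_M\lcal_\sigma$ act on the pairs $u=P_Mu$ which are $H^1$ in time and satisfy $\zeta(0)=\zeta(T')=0$. On this domain $J\pa_t$ is self-adjoint with compact resolvent. Its eigenvalues are $\pi j/T'$, $j\in\Z$, each of multiplicity $2M+1$. The operator $\lcal^M_\sigma$ differs from it by a bounded symmetric operator of norm at most $CM^2$.

\begin{defi}
We say that $\sigma$ is \emph{non-resonant} if, for some integer $M\in[\sigma^{-4},2\sigma^{-4}]$, the operator $\lcal^M_\sigma$ has no eigenvalue in $(-\sigma^{15},\sigma^{15})$.
\end{defi}

\begin{lem}\label{nonres}
For every small $\sigma_1>0$ the interval $[\sigma_1,\sigma_1+\sigma_1^2]$ contains a non-resonant value.
\end{lem}
\begin{proof}
We first prove that, if $\sigma$, $|\lambda|$ and $1/M$ are small enough,
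\begin{equation}\label{mono}
\lcal^M_\sigma u=\lambda u,\quad[u]_0=1\qquad\Longrightarrow\qquad\dip{(\pa_\sigma\lcal_\sigma)u}u\leq-1 .
\end{equation}
An eigenfunction belongs to $\mathcal D$, and \eqref{virial} gives $[u]^2_{1/2}\leq C(1+\sigma[\zeta_\alpha]_0^2)$. Differentiating the coefficients in \eqref{form}, we find for small $\sigma$
$$\dip{(\pa_\sigma\lcal_\sigma)u}u=-\int_0^{T'}\pa_\sigma(\sigma c_0^3)\|\zeta_\alpha\|_0^2\,dt+O([u]_{1/2}^2)\leq-\frac1C[\zeta_\alpha]_0^2+C .$$
Suppose that \eqref{mono} fails for $u_n$, with $\sigma_n\to0$, $\lambda_n\to0$ and $M_n\to\infty$. Then $[\pa\zeta_n]_0$ is bounded, and so is $[u_n]_{1/2}$. By the equation $[\pa_tu_n]_{-2}$ is bounded too, and therefore $(u_n)$ is precompact in $L^2$. On the other hand, by Lemma \ref{onto} any smooth $f$ equals $\lcal_0v$ for some $v\in\mathcal D$, and
$$\dip{u_n}f=\dip{u_n}{\lcal_{\sigma_n}P_{M_n}v}+o(1)=\lambda_n\dip{u_n}v+o(1)\to0 .$$
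Thus $u_n\to0$ weakly, and hence strongly, which is a contradiction.

Now let $M=\lceil\sigma_1^{-4}\rceil$. We use standard perturbation theory (see \cite{Kat}). The eigenvalues of the bounded symmetric perturbations of $J\pa_t$ can be labelled by $j\in\Z$, in increasing order and with multiplicity, so that each is $1$-Lipschitz with respect to the operator norm. Hence at most $CM^3$ of the Lipschitz functions $\lambda_j(\sigma)$ take values in $[-1,1]$. For a.e.\ $\sigma$, the derivative $\lambda_j'(\sigma)$ equals $\dip{(\pa_\sigma\lcal_\sigma)u}u$ for some normalized eigenfunction. Put $\ve=(2\sigma_1)^{15}$. By \eqref{mono}, on our interval the truncation of $\lambda_j$ to $[-\ve,\ve]$ is nonincreasing, with derivative at most $-1$ a.e.\ on $\{|\lambda_j|<\ve\}$. So this set has measure at most $2\ve$. The union over $j$ has measure at most $CM^3\ve\leq C\sigma_1^3<\sigma_1^2$.
\end{proof}

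We turn to the high frequencies, and work on $[0,T]$ with $U=\Ua+V$, $V\in X_\infty$. The natural norms are
$$|u|_s^2=\|\chi\|_{s+1/2}^2+\sigma\|\zeta\|^2_{s+1}+\sigma^{-1}\|\zeta\|_s^2,$$
and they satisfy $\|u\|_{s+1/2}\leq|u|_s\leq C\sigma^{-1/2}\|u\|_{s+1}$. We suppress the instability by a strong artificial gravity, setting
$$L^\sharp u=\big(\zeta_t+\pa(b\zeta)-\tfrac12D\chi,\ \chi_t+b\chi_\alpha+A^\sharp\zeta\big),\qquad A^\sharp=\sigma c_0^3D^2-\tfrac12gDg+\frac\mu\sigma .$$
The constant $\mu$, independent of $\sigma$, is so large that $A^\sharp\geq\frac12\sigma c_0^3D^2+\sigma^{-1}$. The difference $R=\hat L_U-L^\sharp$ is the sum of $u\mapsto(0,(a-\mu/\sigma)\zeta)$ and of a smoothing operator whose kernel obeys the bounds of Lemma \ref{tame}. Finally we put
$$N=\sigma^{-3},\qquad\tilde L=L^\sharp+(1-P_N)R=\hat L_U-P_NR .$$

\begin{lem}\label{high}
Let $r_1=r_0+4$ and let $\|V\|_{X_{r_1}}$ be small. For $f\in Z_\infty$ there is a unique $w=\tilde L^{-1}f\in X_\infty$ with $\tilde Lw=f$ and $w(0)=0$. For every integer $s\geq0$ we have, with constants independent of $\sigma$,
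\begin{align}
\sup_t|w|_s&\leq C_s\Big(\sup_t|f|_s+\|V\|_{X_{s+r_1}}\sup_t|f|_0\Big),\label{pos}\\
\sup_t|w|_{-s}&\leq C_s\sup_t|f|_{-s}\qquad\mbox{if }\|V\|_{X_{s+r_1}}\leq1.\label{neg}
\end{align}
\end{lem}
\begin{proof}
The energy $E=\frac12\ip{D\chi}\chi+\ip{A^\sharp\zeta}\zeta$ is uniformly equivalent to $|u|_0^2$. If $L^\sharp u=f$, then
$$E'=\ip{D\chi}{f_2-b\chi_\alpha}+2\ip{A^\sharp\zeta}{f_1-\pa(b\zeta)}+\ip{A^\sharp_t\zeta}\zeta .$$
The operator $b\pa$ is skew-symmetric up to a multiplication, and commuting it with $D$, $D^2$ or $gDg$ does not raise their order. Hence
\begin{equation}\label{en}
E'\leq C|u|_0\big(|u|_0+|L^\sharp u|_0\big).
\end{equation}

Let now $s\in\Z$ and $s_-=\min\{s,0\}$. For $0\leq\rho\leq2$ we have
$$\|[D^s,\phi]h\|_\rho\leq C_s\big(\|\phi\|_2\|h\|_{s+\rho-1}+\|\phi\|_{|s|+4}\|h\|_{s_--1}\big).$$
Indeed $\langle j\rangle^\rho|\langle j\rangle^s-\langle l\rangle^s|$ is at most $C|j-l|\langle l\rangle^{s+\rho-1}$ if $|j-l|\leq|l|/2$, and at most $C\langle j-l\rangle^{|s|+3}\langle l\rangle^{s_--1}$ otherwise. We apply this, and the product estimate which follows from it, to
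$$[D^s,L^\sharp]u=\big(\pa[D^s,b]\zeta,\ [D^s,b]\chi_\alpha-\tfrac12[D^s,g]D(g\zeta)-\tfrac12gD[D^s,g]\zeta\big)$$
and to $a\zeta$. For the other terms of $(1-P_N)R$ we use that, by the choice of $N$,
$$\sigma^{-1}\|(1-P_N)\zeta\|_{s+1/2}\leq\sigma^{1/2}\|\zeta\|_{s+1},\qquad|(1-P_N)u|_s\leq C\|u\|_{s+1}.$$
Together with Lemma \ref{tame} this yields
$$|[D^s,L^\sharp]u|_0+|(1-P_N)Ru|_s\leq C_s\big(|u|_s+\|V\|_{X_{|s|+r_1}}|u|_{s_-}\big),$$
where for $s<0$ we assume $\|V\|_{X_{|s|+r_1}}\leq1$. Now \eqref{en} for $D^sw$ and Gronwall's lemma give \eqref{neg}, including the case $s=0$, and then \eqref{pos}.

Existence follows from the truncated systems $P_n\tilde Lw=P_nf$, $w=P_nw$. The only estimate affected by the truncation is that of $\ip{gDg\zeta}{P_n\pa(b\zeta)}$. This term is at most $C\sigma^{-1}E$, which is enough to let $n\to\infty$ with $\sigma$ fixed.
\end{proof}

We now join the two constructions. From here on $\Gamma$ and $\Gamma_s$ denote quantities bounded by a power of $1/\sigma$, the exponent being allowed to depend on $s$.

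\begin{lem}\label{inverse}
Let $r_2=r_1+38$, let $\sigma$ be small and non-resonant, and let $\|V\|_{X_{r_2}}\leq\sigma^{148}$. For every $f\in Z_\infty$ there is $u\in X_\infty$ such that $\hat L_Uu=f$, $\zeta(0)=0$ and
$$\|u\|_{X_s}\leq\Gamma_s\big(\|f\|_{Z_{s+r_2}}+\|V\|_{X_{s+r_2}}\|f\|_{Z_1}\big)\qquad\mbox{for all integers }s\geq0 .$$
\end{lem}
\begin{proof}
Given $h=P_Nh\in Z_0$, we extend it by zero to $[0,T']$ and let $v[h]$ be the restriction to $[0,T]$ of $(\lcal^M_\sigma)^{-1}Jh$. Then $P_M\hat L_{\Ua}v[h]=h$, and the first component of $v[h]$ vanishes at $t=0$. The $L^2$ norm of $v[h]$ is at most $C\sigma^{-15}\|h\|_{Z_0}$. By the equation a time derivative costs a factor $CM^2\leq C\sigma^{-8}$, so that
\begin{equation}\label{vh}
\|v[h]\|_{Z_s}\leq C\sigma^{-23}M^s\|h\|_{Z_0},\qquad\|v[h]\|_{X_s}\leq\Gamma_s\|h\|_{Z_0}.
\end{equation}
The residual
$$e[h]=h-\hat L_Uv[h]=-(1-P_M)\hat L_{\Ua}v[h]-(\hat L_U-\hat L_{\Ua})v[h]$$
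contains no time derivative of $v[h]$, and its first term has only frequencies above $M$. Therefore
$$|e[h]|_{-38}\leq C\sigma^{-1/2}\big(M^{-37}+\|V\|_{X_{r_1}}\big)\|v[h]\|_{Z_2}\leq C\sigma^{116}\|h\|_{Z_0}.$$
Let $\mathcal Kh=P_NR\tilde L^{-1}e[h]$. By \eqref{neg},
$$\|\mathcal Kh\|_{Z_0}\leq CN^{38}\sigma^{-1}\sup_t|\tilde L^{-1}e[h]|_{-38}\leq C\sigma\|h\|_{Z_0}.$$
For small $\sigma$ we can thus solve $h+\mathcal Kh=-P_NR\tilde L^{-1}f$, with $\|h\|_{Z_0}\leq\Gamma\|f\|_{Z_1}$. We set $u=v[h]+\tilde L^{-1}(f+e[h])$. Since $\hat L_U=\tilde L+P_NR$, we have
$$\hat L_Uu=f+h+\mathcal Kh+P_NR\tilde L^{-1}f=f .$$
Finally $\|e[h]\|_{Z_s}\leq\Gamma_s(1+\|V\|_{X_{s+r_1}})\|h\|_{Z_0}$. The bound for $u$ in $Z_s$ follows from \eqref{vh} and \eqref{pos}, and the bound for $u_t$ from the equation, at the cost of two more derivatives.
\end{proof}

\subsection{Exact solutions}

\begin{lem}\label{NM}
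For every small non-resonant $\sigma$ there is $V\in X_\infty$, whose first component vanishes at $t=0$, such that $F^\sigma(\Ua+V)=0$ on $[0,T]$. Moreover $\|V\|_{X_s}=O(\sigma^n)$ as $\sigma\to0$, for all $s$ and $n$.
\end{lem}
\begin{proof}
In this proof $\|\cdot\|_s$ stands for the norm of $X_s$ or of $Y_s$. Let $\Phi(V)=F^\sigma(\Ua+V)$. Given $V$, we let $u$ be the solution of $\hat L_Uu=-(\Phi_1,\Phi_2)$ provided by Lemma \ref{inverse} and $p$ the solution with zero mean of $\pa^2p=\pa(c\kappa\zeta)-\Phi_3$, and we put $\ncal(V)=\mathcal J_U(\zeta,\chi,p)$. If the first component of $V$ vanishes at $t=0$, then so do $\Phi_3$, $\zeta$, $p$ and the first component of $\ncal(V)$.

There is an integer $r$ such that, when $\|V\|_r$ and $\|V'\|_r$ are at most $\sigma^{148}$,
\begin{align}
&\|\Phi(V)\|_s+\|\ncal(V)\|_s\leq\Gamma_s(1+\|V\|_{s+r})\qquad\mbox{for all }s\geq0,\label{N1}\\
&\|\ncal(V)\|_0\leq\Gamma\|\Phi(V)\|_r,\label{N2}\\
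&\|\Phi(V+V')\|_0\leq\Gamma\big(\|V'-\ncal(V)\|_r+\|V'\|_r^2+\|\Phi(V)\|_r\|\ncal(V)\|_r\big).\label{N3}
\end{align}
The first two inequalities follow from Lemmas \ref{tame} and \ref{inverse}. The third is Taylor's formula: by Lemma \ref{lin}, $\Phi(V)+\Phi'(V)\ncal(V)$ consists of $(L_U-\hat L_U)u$ and of terms which are bilinear in $\Phi(V)$ and $(\zeta,p)$.

We may assume $\Phi(0)\neq0$. We set $\theta_0=\|\Phi(0)\|_0^{-1/10}$, which by Lemma \ref{app} grows faster than any power of $1/\sigma$, and
$$\theta_{n+1}=\theta_n^{3/2},\qquad V_0=0,\qquad V_{n+1}=V_n+P_{\theta_n}\ncal(V_n).$$
As long as $\|V_n\|_r\leq\sigma^{148}$, \eqref{N1} gives
$$1+\|V_{n+1}\|_{s+r}\leq(1+\Gamma_s\theta_n^r)(1+\|V_n\|_{s+r}).$$
The first factor is at most $(\theta_{n+1}/\theta_n)^{2r+2}$ once $\theta_n\geq1+\Gamma_s$. So, with $q=2r+3$,
\begin{equation}\label{growth}
\|\Phi(V_n)\|_s+\|\ncal(V_n)\|_s\leq C(s,\sigma)\,\theta_n^{q}\qquad\mbox{for all }s,
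\end{equation}
and we can take $C(s,\sigma)=1$ if $\theta_0\geq1+\Gamma_s$.

Let $S=2r(q+10)$, and let $\sigma$ be so small that $\theta_0\geq1+\Gamma_S+3\Gamma$ and $\sum_n\theta_n^{-8}\leq\sigma^{148}$. We show by induction that $\|\Phi(V_n)\|_0\leq\theta_n^{-10}$ and $\|V_n\|_r\leq\sum_{j<n}\theta_j^{-8}$. If this holds for $n$, then interpolation between the indices $0$ and $S$, \eqref{growth} and \eqref{N2} give successively
$$\|\Phi(V_n)\|_r\leq\theta_n^{-19/2},\qquad\|\ncal(V_n)\|_0\leq\theta_n^{-17/2},\qquad\|\ncal(V_n)\|_r\leq\theta_n^{-8}.$$
Moreover $\|(1-P_{\theta_n})\ncal(V_n)\|_r\leq\theta_n^{r-S+q}\leq\theta_n^{-16}$. By \eqref{N3} we get $\|\Phi(V_{n+1})\|_0\leq3\Gamma\theta_n^{-16}\leq\theta_{n+1}^{-10}$, which completes the induction.

The exponent $q$ in \eqref{growth} does not depend on $s$. The same interpolation therefore gives $\|\ncal(V_n)\|_s\leq C'(s,\sigma)\theta_n^{-8}$ for every $s$, with $C'=1$ when $\sigma$ is small in terms of $s$. Hence $V_n$ converges in every $X_s$ to a zero $V$ of $\Phi$, and $\|V\|_s=O(\theta_0^{-8})$.
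\end{proof}

\begin{teo}\label{positive}
Let $U^0=(z^0,\psi^0)$ be a $C^\infty$ solution of \eqref{sheet} with $\sigma=0$ on $[0,T^*)$, such that $\psi^0_\alpha>0$, and let $0<T<T^*$. For every sufficiently small $\sigma>0$ there is a solution $U^\sigma=(z^\sigma,\psi^\sigma)$ of \eqref{sheet} on $[0,T]$ such that $z^\sigma(0)=z^0(0)$ and, for every $s$,
$$\|U^\sigma-U^0\|_{C^1([0,T];C^s([0,2\pi]))}=O(\sigma)\qquad\mbox{as }\sigma\to0 .$$
\end{teo}
\begin{proof}
The statement is invariant under a fixed smooth change of parameter, so we may suppose $F_3(U^0)=0$ and apply the previous lemmas with some $T'\in(T,T^*)$. By Lemma \ref{nonres} there is a non-resonant $\sigma'\in[\sigma,\sigma+\sigma^2]$. Lemma \ref{NM} gives a solution $(z,\psi)$ with surface tension $\sigma'$, which has the right initial curve and is $O(\sigma)$-close to $U^0$ in every $X_s$. Let $\lambda=\sqrt{\sigma/\sigma'}\in[1-\sigma,1]$. Since $W$ is linear in $\psi$, the sheet
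$$U^\sigma(t)=\big(z(\lambda t),\lambda\psi(\lambda t)\big)$$
solves \eqref{sheet} on $[0,T]$ with surface tension $\lambda^2\sigma'=\sigma$. As $U^0$ is smooth in time, the estimate is preserved.
\end{proof}

\begin{cor}
A $C^\infty$ family of sheets on $[0,T^*)$ with $\psi_\alpha>0$ solves the Birkhoff--Rott equation if and only if it is the limit as $\sigma\to0$ of solutions of \eqref{sheet} defined on intervals $[0,T_\sigma]$ with $T_\sigma\to T^*$, in all the norms of Theorem \ref{positive}.
\end{cor}
\begin{proof}
One implication follows from the theorem by a diagonal argument in $T$ and $s$. For the other we pass to the limit in \eqref{sheet}.
\end{proof}

\begin{rem}
The rescaling multiplies the circulation per period by $\lambda=1-O(\sigma)$. It is not needed for the non-resonant values, which by the proof of Lemma \ref{nonres} fill all but a fraction $O(\sigma_1)$ of the interval $(0,\sigma_1)$. For those values the initial vorticity is only redistributed along the curve.
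\end{rem}

\section{Non-convergence for fixed data}

In this section we show that the correction of the vorticity in Theorem \ref{positive} cannot be dropped. We consider graphs, $z=\alpha+iy$ and $\psi=\alpha+\varphi$ with $y$ and $\varphi$ periodic, for which \eqref{sheet} becomes
\begin{equation}\label{graph}
y_t=\im W-y_\alpha\re W,\qquad\varphi_t=-(1+\varphi_\alpha)\re W+\sigma\kappa .
\end{equation}
The first right hand side is $\re G\psi$, which has zero mean, so we may take $y$ with zero mean.

\subsection{Global solutions without surface tension}

We recall the construction of \cite{DR}, since we need an estimate on the dependence on the data. Given $s\geq1$ and $\rho,\eta>0$, let $\mathsf w(j)=\langle j\rangle^se^{\rho|j|}$, and let $\mathcal X=\mathcal X(s,\rho,\eta)$ be the set of real functions $y_0$ with zero mean such that
$$\sum_j\mathsf w(j)\,|j|\,|\hat y_0(j)|<\eta .$$
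It is an open ball in a Banach space of analytic functions. For a weight $\mathsf v$ we write $\|f\|_{\mathsf v}=\sum_j\mathsf v(j)\sup_{t\geq0}|\hat f(t,j)|$.

\begin{lem}\label{DRlem}
If $\eta$ is small in terms of $s$, every $y_0\in\mathcal X$ determines a solution $U[y_0]$ of \eqref{graph} with $\sigma=0$ on $[0,\infty)$ such that $y(0)=y_0$ and $\|y_\alpha\|_{\mathsf w}+\|\varphi_\alpha\|_{\mathsf w}\leq C\eta$. Moreover $\varphi(0)=-y_0+\mathcal R(y_0)$, where
\begin{equation}\label{lip}
\|\mathcal R(y_0')-\mathcal R(y_0)\|_{1/2}\leq C\eta\sum_j|j|^{1/2}|\hat y_0'(j)-\hat y_0(j)| .
\end{equation}
The constants depend only on $s$.
\end{lem}
\begin{proof}
Let $\xi=y_\alpha$ and $\omega=\varphi_\alpha$. Writing \eqref{W} as a Cauchy integral over $\R$ and expanding the kernel, we get $\overline W=\frac1{2i}\sum_{n\geq0}(-i)^n\mathcal T_n$, where
$$\mathcal T_n(\alpha)=\frac1\pi\,{\rm p.v.}\!\int_\R\Big(\int_0^1\xi(\alpha-rx)\,dr\Big)^n\big(1+\omega(\alpha-x)\big)\frac{dx}x .$$
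This is a multilinear Fourier multiplier acting on $(1+\omega,\xi,\dots,\xi)$. Its symbol is $-i\int_{[0,1]^n}\sign(j_0+r_1j_1+\dots+r_nj_n)\,dr$, of modulus at most one. Hence $v_\pm=\xi\pm\omega$ must satisfy
$$\pa_tv_\pm=\pm\tfrac12\Lambda v_\pm+\pa Q_\pm(v),$$
where $Q_\pm$ are sums over $n\geq2$ of $n$-linear multipliers with symbols bounded by $C^n$. Let $\mathsf v$ be either $\mathsf w$ or $\langle j\rangle^{-1/2}$. In both cases $\mathsf v(j+l)\leq C\mathsf v(j)\mathsf w(l)$, so that on the ball $\|v_\pm\|_{\mathsf w}\leq3\eta$ we have
$$\|Q_\pm(v')-Q_\pm(v)\|_{\mathsf v}\leq C\eta\|v'-v\|_{\mathsf v}.$$
We look for a solution of
\begin{align*}
v_+(t)&=-\int_t^\infty e^{(t-t')\Lambda/2}\pa Q_+\,dt',\\
v_-(t)&=e^{-t\Lambda/2}\Big(2\pa y_0+\int_0^\infty e^{-t'\Lambda/2}\pa Q_+\,dt'\Big)+\int_0^te^{(t'-t)\Lambda/2}\pa Q_-\,dt' .
\end{align*}
Since $\int_0^\infty|j|e^{-|j|t/2}dt\leq2$, the integral operators are bounded for both weights. For small $\eta$ the system is thus a contraction of the ball. Its fixed point satisfies $\xi(0)=\pa y_0$ and $\omega(0)=-\pa y_0+v_+(0)$, and for two data we have
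$$\|v'_+-v_+\|_{\mathsf v}\leq C\eta\|v'-v\|_{\mathsf v}\leq C\eta\|\pa y_0'-\pa y_0\|_{\mathsf v}.$$
We recover $y$ and $\varphi$ by integration, the mean of $\varphi$ being zero at $t=0$ and then given by \eqref{graph}. The last inequality with $\mathsf v=\langle j\rangle^{-1/2}$ implies \eqref{lip}.
\end{proof}

\subsection{Growth of the decaying waves}

Given $s$ and $\delta$, we call a solution of \eqref{graph} on $[0,T]$ \emph{$\delta$-flat} if $y$ has zero mean and $\|y\|_s+\|\varphi_\alpha\|_s\leq\delta$ at all times. From now on, in a pair $u=(\zeta,\chi)$ the first component has zero mean, and the second is taken modulo constants and represented with zero mean. This is compatible with \eqref{L}, because $G_11=B^*1=0$. We use the norm
$$\tn u^2=\|\chi\|_{1/2}^2+\sigma\|\zeta\|_1^2+\sigma^{-2}\|\zeta\|_{-1/2}^2,$$
which satisfies $\|u\|_{1/2}\leq\tn u\leq C\sigma^{-1}\|u\|_1$.

\begin{lem}\label{instab}
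There are an integer $s$ and $\delta,T_0>0$ with the following property. Let $0<T\leq T_0$, let the integer $k$ be large in terms of $T$, and let $\sigma=1/(3k)$. Suppose that two $\delta$-flat solutions $U$, $U'$ on $[0,T]$ satisfy
$$\tn{(y'-y,\varphi'-\varphi)(0)-\ve(\cos k\alpha,-\cos k\alpha)}\leq\delta\ve k^{1/2}$$
for some $0<\ve\leq k^{-3}$. Then $\ve\leq e^{-kT/14}$.
\end{lem}
\begin{proof}
The constants below do not depend on $k$, $\ve$, $T$, or on $\delta$ once it is small.

\emph{The equation for the difference.} We have $U'-U=\mathcal J_U(\zeta,\chi,p)$ with
$$\zeta=y'-y,\qquad p=c^2y_\alpha\zeta,\qquad\chi=\varphi'-\varphi-p\psi_\alpha .$$
Since $F_1$ and $F_2$ vanish at $U$ and at $U'$, Lemma \ref{lin} and Taylor's formula show that $f=L_Uu$ is quadratically small in $\zeta$, $\zeta_t$ and $\varphi'_\alpha-\varphi_\alpha$. We estimate $\zeta_t$ from \eqref{graph} and obtain $\|f\|_1\leq C\|u\|_r^2$ at each time, for a fixed integer $r$. If $s\geq4r+1$, then $\|u\|_r^2\leq\|u\|_0^{3/2}\|u\|_{4r}^{1/2}\leq C\tn u^{3/2}$. Consequently
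\begin{equation}\label{fsmall}
\tn f\leq C\tn u\qquad\mbox{whenever }\tn u\leq\sigma^2 .
\end{equation}

\emph{Three quadratic forms.} By \eqref{graph}, time derivatives of $U$ can be traded for space derivatives. We fix $s$ so large that $a$, $b$, $c-1$, $g-1$, $\ell_{\alpha\beta}$ and their first time derivatives are $O(\delta)$ in $C^4$. On functions with zero mean $G_1$ is then positive and comparable to $\Lambda$. We put
$$\mathsf I=\sigma^{-2}\ip{G_1^{-1}\zeta}\zeta,\qquad\mathsf M=\sigma^{-1}\ip\zeta\chi,\qquad\mathsf E=\mathsf K+\ip{A\zeta}\zeta,$$
where $\mathsf K=\ip{G_1\chi}\chi$. We have $\mathsf M^2\leq\mathsf I\,\mathsf K$. Since $\|\zeta\|_{1/2}^2\leq\gamma\sigma\|\zeta\|_1^2+C_\gamma\sigma^{-2}\|\zeta\|^2_{-1/2}$ for every $\gamma>0$, the quantity $\mathsf E+C_1\mathsf I$ is equivalent to $\tn u^2$ for a suitable $C_1$. For any solution of $L_Uu=f$, with $\phi=G_1^{-1}\zeta$,
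\begin{align*}
\sigma^2\mathsf I_t&=2\ip\zeta\chi+2\ip\phi{f_1}-2\ip{B^*\phi}{G_1\phi}-\ip{(\pa_tG_1)\phi}\phi,\\
\sigma\mathsf M_t&=\mathsf K-\ip{A\zeta}\zeta+\ip{f_1}\chi+\ip{f_2}\zeta,\\
\mathsf E_t&=2\ip{G_1\chi}{B^*\chi+f_2}+2\ip{A\zeta}{f_1-B\zeta}+\ip{(\pa_tG_1)\chi}\chi+\ip{A_t\zeta}\zeta .
\end{align*}
As in the proof of \eqref{en}, $\ip{B^*h}{G_1h}=O(\|h\|_{1/2}^2)$ and $\ip{A\zeta}{B\zeta}=O(\sigma\|\zeta\|_1^2+\|\zeta\|_{1/2}^2)$. If a dot now denotes the derivative with respect to $\tau=t/\sigma$, we obtain
\begin{equation}\label{forms}
\dot{\mathsf I}=2\mathsf M+O(\mathcal E),\qquad\dot{\mathsf M}=2\mathsf K-\mathsf E+O(\mathcal E),\qquad\dot{\mathsf E}=O(\mathcal E),
\end{equation}
with $\mathcal E=\sigma\tn u(\tn u+\tn f)$. We shall follow the quotients $\mathsf n=\mathsf M/\mathsf I$ and $\mathsf e=\mathsf E/\mathsf I$.

\emph{The initial layer.} For the flat sheet, at frequency $k$, the linearized equations are $\dot\zeta=\chi/6$ and $\dot\chi=\zeta/18$. With $\lambda=1/(6\sqrt3)$, their solution with datum $\ve(\cos k\alpha,-\cos k\alpha)$ is
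$$u^\flat=\ve(\mathsf a,6\dot{\mathsf a})\cos k\alpha,\qquad\mathsf a(\tau)=\cosh\lambda\tau-\sqrt3\sinh\lambda\tau .$$
On $u^\flat$ the forms of the flat sheet take the values
$$(\mathsf I,\mathsf M,\mathsf E)=18\pi k\ve^2\,(\mathsf a^2,\ \mathsf a\dot{\mathsf a},\ \dot{\mathsf a}^2-\lambda^2\mathsf a^2).$$
As $\tau\to\infty$ we have $|\mathsf a|\to\infty$ and $\dot{\mathsf a}/\mathsf a\to\lambda$. We fix $\tau_0$ at which $|\mathsf a|\geq1$ and $|\dot{\mathsf a}/\mathsf a-\lambda|\leq\lambda/100$.

On $[0,\tau_0]$ we apply Gronwall's lemma to $\mathsf E+C_1\mathsf I$. By \eqref{fsmall} and \eqref{forms} we get $\tn u\leq C\ve k^{1/2}$, which is less than $\sigma^2$ for large $k$. Since the coefficients of $L_U$ are $O(\delta)$-close to those of the flat sheet, $\sigma\tn{L_Uu^\flat}\leq C\delta\ve k^{1/2}$. The same argument applied to $u-u^\flat$ then gives $\tn{u-u^\flat}\leq C(\delta+\sigma)\ve k^{1/2}$. The forms of $U$ differ from the flat ones by $O(\delta\tn u^2)$. So we can fix $\delta$ in such a way that, for large $k$,
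$$\mathsf I\geq k\ve^2,\qquad\mathsf n\geq\tfrac9{10}\lambda,\qquad|\mathsf e|\leq\tfrac1{10}\lambda^2\qquad\mbox{at }\tau=\tau_0 .$$

\emph{Persistence of the growth.} Let $[\tau_0,\tau_1)$, with $\tau_1\leq T/\sigma$, be the largest interval on which
\begin{equation}\label{boot}
\mathsf I>0,\qquad\mathsf n>\lambda/2,\qquad|\mathsf e|<\lambda^2/8,\qquad\tn u<\sigma^2 .
\end{equation}
There $\tn u^2$ is equivalent to $\mathsf I$, so $\mathsf n$ is bounded and $\mathcal E\leq C\sigma\mathsf I$. From \eqref{forms} and $\mathsf K\geq\mathsf n^2\mathsf I$ we get
$$\dot{\mathsf I}=(2\mathsf n+O(\sigma))\mathsf I\geq\tfrac\lambda2\mathsf I,\qquad\dot{\mathsf e}=-2\mathsf n\mathsf e+O(\sigma),\qquad\dot{\mathsf n}\geq-\mathsf e-C\sigma .$$
It follows that
$$|\mathsf e|\leq\tfrac1{10}\lambda^2e^{-\lambda(\tau-\tau_0)}+C\sigma,\qquad\mathsf n\geq\tfrac45\lambda-CT .$$
Furthermore the $H^{7/2}$ norm of $\zeta$ is bounded, and hence
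$$\tfrac18\lambda^2\,\mathsf I\leq\mathsf K-\mathsf E=-\ip{A\zeta}\zeta\leq C\|\zeta\|_{1/2}^2\leq C\|\zeta\|_{-1/2}^{3/2}\|\zeta\|_{7/2}^{1/2}\leq C(\sigma^2\mathsf I)^{3/4}.$$
This means that $\mathsf I\leq C\sigma^6$. If $T_0$ is small and $k$ is large, none of the inequalities \eqref{boot} can therefore fail at $\tau_1$, so that $\tau_1=T/\sigma=3kT$. We conclude that $k\ve^2e^{\lambda(3kT-\tau_0)/2}\leq C\sigma^6$. As $3\lambda/4>1/14$, the lemma follows.
\end{proof}

\begin{teo}\label{negative}
Let $s$, $\delta$, $T_0$ be as in Lemma \ref{instab}, let $0<T\leq T_0$ and $\rho=T/15$, and let $\eta$ be sufficiently small. For every $y_0\in\mathcal X(s,\rho,\eta)$ the Birkhoff--Rott solution $U[y_0]$ is analytic in $\alpha$ and $\delta/2$-flat for all $t\geq0$. Nevertheless, for all $y_0$ in a residual subset of $\mathcal X$ there is a sequence $\sigma\to0$ along which \eqref{graph} has no $\delta$-flat solution on $[0,T]$ with the datum $U[y_0](0)$.

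In particular, the solutions of \eqref{sheet} with this datum do not converge to $U[y_0]$ in $C([0,T];C^{s+1})$ as $\sigma\to0$, however they are parametrized.
\end{teo}
\begin{proof}
The first assertion is contained in Lemma \ref{DRlem}. Let $\mathcal X_n$ be the set of those $y_0\in\mathcal X$ such that, for every $k\geq n$, system \eqref{graph} with $\sigma=1/(3k)$ has a $\delta$-flat solution on $[0,T]$ with the datum $U[y_0](0)$. It is enough to prove that each $\mathcal X_n$ is nowhere dense.

Suppose that $\mathcal X_n$ is dense in a neighbourhood of some $y_*\in\mathcal X$, and let $\ve_k=k^{-s-3}e^{-\rho k}$. The norm of $\ve_k\cos k\alpha$ in our Banach space is $k^{-2}$. We can thus fix $k\geq n$ so large that $y_*'=y_*+\ve_k\cos k\alpha$ lies in that neighbourhood, Lemma \ref{instab} applies, and $\ve_k>e^{-kT/14}$. The data of $U[y_*']$ and $U[y_*]$ differ by
$$\ve_k(\cos k\alpha,-\cos k\alpha)+\big(0,\mathcal R(y'_*)-\mathcal R(y_*)\big).$$
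By \eqref{lip}, the norm $\tn\cdot$ of the last term is at most $C\eta\ve_kk^{1/2}\leq\frac12\delta\ve_kk^{1/2}$. Again by \eqref{lip}, the data depend continuously on $y_0$ in this norm. If $y_0,y_0'\in\mathcal X_n$ are close enough to $y_*,y_*'$, the corresponding $\delta$-flat solutions with $\sigma=1/(3k)$ therefore satisfy the assumption of Lemma \ref{instab} with $\ve=\ve_k$. This gives $\ve_k\leq e^{-kT/14}$, a contradiction.

Finally, solutions with the same datum which converge to $U[y_0]$ in $C([0,T];C^{s+1})$ would be graphs for small $\sigma$, and they would be $\delta$-flat once parametrized as such.
\end{proof}

\begin{rem}
Both Lemma \ref{DRlem} and the last proof remain valid if $e^{\rho|j|}$ is replaced by $e^{\sqrt{|j|}}$, and then the space does not depend on $T$. Intersecting countably many residual sets, we obtain $C^\infty$ data with a global Birkhoff--Rott solution for which the convergence fails on every interval $[0,T]$, however short.
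\end{rem}

\end{document}
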